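\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfj}{{\bf j}}
\newcommand{\bfone}{{\bf 1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf On the stability and Navier-Stokes limit of a gas with an arbitrary isotropic distribution of molecular velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the BGK equation whose local equilibrium is an arbitrary isotropic velocity profile, shifted and scaled to carry the local mass, momentum and energy. In general this equation has no H-theorem of the usual form. We prove that in three dimensions the uniform state is nevertheless linearly stable at every wavenumber, for every isotropic profile of finite energy. In two dimensions this is false, even though all the Navier-Stokes damping rates are positive.

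For smooth three-dimensional profiles whose decay ensures a finite fourth moment, we deduce that the uniform state is nonlinearly stable, and that solutions of the kinetic equation converge, at an explicit rate, to any given smooth periodic solution of the incompressible Navier-Stokes-Fourier equations. The limiting velocity field does not depend on the profile. This proves the independence that Love and Boghosian found by a formal Chapman-Enskog expansion.
\end{abstract}

\section{Introduction}

The H-theorem plays two parts in the kinetic theory of gases. It selects the Maxwellian as the local equilibrium, and it prevents small departures from a uniform equilibrium from growing. One may give up the first by postulating some other local equilibrium, as is done in generalized thermostatistics and in the superstatistics of Beck and Cohen~\cite{beck}. In this paper we ask what then becomes of the second.

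Boghosian~\cite{bog} and Potiguar and Costa~\cite{pot} carried out the Chapman-Enskog expansion for Tsallis equilibria. Love and Boghosian~\cite{lb} extended it to the BGK equation with an arbitrary isotropic equilibrium. They found that the momentum equation does not depend on the equilibrium, and that the heat flux acquires one new term, governed by the fourth moment. Shim~\cite{shim} has recently obtained such a term from a generalized Grad closure.

These derivations are formal, and they presume that the gas remains close to local equilibrium. A long wavelength expansion cannot test this presumption. A single unstable mode on the scale of the mean free path would grow in a few collision times, long before viscosity had any effect. We shall see that in two dimensions such modes exist for suitable smooth isotropic equilibria, with no sign of them in the Navier-Stokes equations.

The rigorous theory excludes such modes by means of an entropy. For the Maxwellian BGK equation, Saint-Raymond~\cite{sr} obtained the Navier-Stokes-Fourier limit, Yun~\cite{yun} proved stability of the uniform state, and Kogelbauer and Karlin~\cite{kk} gave a complete spectral analysis. Bouchut~\cite{bouchut} constructed non-Maxwellian BGK models that possess kinetic entropies. The general limit theorem of Gervais and Lods~\cite{gl} allows a non-Gaussian radial weight $\mu$, but requires the linearized collision operator to be self-adjoint in $L^2(\mu^{-1})$, with null space spanned by $\mu$, $\bfv\mu$ and $v^2\mu$. The linear heavy-tailed models of~\cite{hm,bkm} have a symmetric structure of the same kind. For the equilibria considered here this structure is confined to the Maxwellian and Tsallis forms, and we know of no earlier stability or convergence theorem for a general profile.

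We show that in three dimensions no entropy is needed: isotropy alone implies stability. The profile need not be monotone, smooth or close to a Maxwellian. The reason is that every isotropic distribution is a mixture of spherical shells, and that a suitable combination of the mass and energy equations has the same sign on every shell. We detect unstable modes by the argument principle, in the manner of Penrose~\cite{penrose}. The passage from stability to the fluid limit uses two classical ideas, the analysis of the hydrodynamic modes of Ellis and Pinsky~\cite{ep} and Bardos and Ukai~\cite{bu}, and the truncated Hilbert expansion of Caflisch~\cite{caf} and De Masi, Esposito and Lebowitz~\cite{del}. We apply them to a Volterra equation for the moments, which requires no inner product.

In Section~\ref{sec:disp} we define the model and reduce its dispersion relation to averages over shells. Section~\ref{sec:stab} contains the stability theorem and the two-dimensional counterexample. In Section~\ref{sec:limit} we prove the incompressible limit and nonlinear stability, and we end with some open questions. The inequalities for a single shell are proved in the appendices. The molecular mass, Boltzmann's constant, the collision time and the background density and temperature are all set to one, and $v=|\bfv|$.

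\section{Dispersion relation}\label{sec:disp}

Let $F$ be an isotropic probability density in $D$ dimensions. We write $\langle\cdot\rangle$ for the average over $F$ and normalize so that $\langle v^2\rangle=D$. The BGK equation is
\begin{equation}\label{eq:bgk}
\frac{\partial\phi}{\partial t}+\bfv\cdot\nabla\phi=\phi^{(0)}-\phi,\qquad
\phi^{(0)}=\frac{\rho}{T^{D/2}}\,F\!\left(\frac{\bfv-\bfu}{\sqrt T}\right),
\end{equation}
where $\rho$, $\bfu$ and $T$ are the density, velocity and temperature of $\phi$. This is the general isotropic equilibrium that is proportional to the density and has no velocity scale other than $\sqrt T$. We put
\begin{equation}
\psi=(1,\bfv,v^2/D),\qquad W[\phi]=\int\psi\,\phi\,d^Dv,\qquad \phi^{(0)}=M(W[\phi]).
\end{equation}
The uniform state $\phi=F$ has moments $W_*=(1,{\bf 0},1)$.

To see why no H-theorem is to be expected, suppose that $F$ is smooth and positive and that relaxation decreases $\int H(\phi)d^Dv$ for some smooth strictly convex $H$. Then $\phi^{(0)}$ minimizes this functional at fixed moments, so that $H'(\rho F)=a_0(\rho)+a_1(\rho)v^2$. Comparing the derivatives with respect to $\rho$ and $v^2$ shows that $d\log F/d(v^2)$ is the reciprocal of an affine function of $v^2$. Hence $F$ is a Maxwellian or a Tsallis distribution.

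Let $M'$ be the derivative of $M$ at $W_*$. For the rest of this section and the next, $W=(\rho,\bfu,p)$ denotes a perturbation of the moments, so that $p-\rho$ is the perturbation of the temperature. For any test function $\chi$,
\begin{equation}\label{eq:weak}
\int\chi\,M'W\,d^Dv=\Bigl\langle\rho\chi+\bfu\cdot\nabla_v\chi+\frac{p-\rho}{2}\,\bfv\cdot\nabla_v\chi\Bigr\rangle .
\end{equation}
This formula requires no smoothness of $F$. We write $s=1+\lambda$. A mode $g(\bfv)e^{\lambda t+i\bfk\cdot{\bf x}}$ of the linearized equation with $\re s>0$ has $g=M'W/(s+i\bfk\cdot\bfv)$, where
\begin{equation}\label{eq:K}
W=\hat K(\lambda,\bfk)W,\qquad \hat K(\lambda,\bfk)=\int\frac{\psi\,M'}{s+i\bfk\cdot\bfv}\,d^Dv .
\end{equation}
We take $\bfk$ along the first axis, with $k>0$. By parity, $\hat K$ splits into a scalar for each transverse component of $\bfu$ and a $3\times3$ longitudinal block acting on $(\rho,u_1,p)$.

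\subsection{Transverse modes}

By~(\ref{eq:weak}) the transverse scalar is $\langle(s+ikv_1)^{-1}\rangle$. For $\re\lambda\geq0$ the integrand has modulus less than one almost everywhere. There are therefore no transverse modes with $\re\lambda\geq0$.

\subsection{Longitudinal modes}

Integration of $(s+ikv_1)g=M'W$ over velocity gives
\begin{equation}\label{eq:cont}
s\int g\,d^Dv+ik\int v_1g\,d^Dv=\rho .
\end{equation}
Given the density row of~(\ref{eq:K}), the momentum row is thus equivalent to $-iku_1=\lambda\rho$, and we use this to eliminate $u_1$.

Put $b=kv$. Let $A$, $B$ and $C$ be the averages of $(s+ibx)^{-1}$, $(s+ibx)^{-2}$ and $x^2/(s^2+b^2x^2)$ over the direction cosine $x=v_1/v$. In three dimensions $x$ is uniformly distributed, and
\begin{equation}\label{eq:ABC}
A=\int_0^1\frac{s\,dx}{s^2+b^2x^2},\qquad B=\frac1{s^2+b^2},\qquad C=\int_0^1\frac{x^2\,dx}{s^2+b^2x^2}.
\end{equation}
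For $\chi=(s+ikv_1)^{-1}$ we have $\partial\chi/\partial v_1=-ik\chi^2$ and $\bfv\cdot\nabla_v\chi=s\chi^2-\chi$, and the angular average of $v_1\chi$ is $-ikv^2C$. Substituting $\chi$ and $v^2\chi$ in~(\ref{eq:weak}), we obtain the density and energy rows in the form
\begin{equation}\label{eq:sys}
\langle P\rangle\rho+\langle m\rangle p=0,\qquad \langle v^2Q\rangle p-\langle v^2N\rangle\rho=0,
\end{equation}
where
\begin{equation}
\begin{aligned}
m&=\tfrac12(A-sB),& P&=1-A-\lambda B-m,\\
Q&=1-\tfrac12(A+sB),& N&=m+\lambda(B+2C).
\end{aligned}
\end{equation}
The longitudinal modes are therefore the zeros of
\begin{equation}\label{eq:Delta}
\Delta(\lambda,k)=\langle P\rangle\langle v^2Q\rangle+\langle m\rangle\langle v^2N\rangle .
\end{equation}

\subsection{Long waves}\label{sec:long}

Suppose for the moment that $(1+v)^4M'$ is integrable, and define
\begin{equation}
r=\frac{\langle v^4\rangle}{D(D+2)}\geq\frac D{D+2},\qquad c_s^2=\frac{D+2}{D}.
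\end{equation}
For a Maxwellian $r=1$. Expansion of the denominator in~(\ref{eq:K}) gives the identity
\begin{equation}\label{eq:expand}
s^2(I-\hat K)=\lambda sI+ik\,\mathsf A+k^2\,\mathsf B(\lambda,k),
\end{equation}
with $\mathsf A=\int v_1\psi M'd^Dv$ and $\mathsf B=\int v_1^2\psi M'(s+ikv_1)^{-1}d^Dv$. The matrix $\mathsf B$ is bounded and continuous for $\re\lambda\geq-1/2$. On the transverse components $\mathsf A=0$ and $\mathsf B(0,0)=1$. On the longitudinal block,
\begin{equation}
\begin{split}
\mathsf A(\rho,u_1,p)&=(u_1,\;p,\;c_s^2u_1),\\
\mathsf B(0,0)(\rho,u_1,p)&=\bigl(p,\;3u_1,\;rc_s^2(2p-\rho)\bigr).
\end{split}
\end{equation}
Here $\mathsf A$ has the simple eigenvalues $c_j=0,\pm c_s$. The diagonal entries $d_j$ of $\mathsf B(0,0)-\mathsf A^2$ in the eigenbasis of $\mathsf A$ are the Navier-Stokes damping rates,
\begin{equation}\label{eq:rates}
d_{\rm shear}=1,\qquad d_{\rm heat}=r,\qquad d_{\rm sound}=\frac{(D+4)r+D-4}{2D}.
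\end{equation}
They are positive for every $F$ in both two and three dimensions.

\section{Stability of the uniform state}\label{sec:stab}

\subsection{Three dimensions}

The two equations~(\ref{eq:sys}) are averages with different weights, and the profile is arbitrary. We therefore look for a combination of their integrands that has the same sign at every speed. It is supplied by the following lemma, in which $\kappa$ stands for $p/\rho$.

\begin{lemma}\label{lem:shell}
Let $D=3$, $b>0$, $\lambda=i\omega$ with $\omega>0$, and $\kappa\in\mathbb C$.
\begin{enumerate}
\item[(i)] Suppose that $\omega\leq1$ and $|s\kappa|\leq1$. If $\im(s\kappa)\geq0$ then $\re[s(P+\kappa m)/\lambda]>0$. If $\im(s\kappa)<0$ then $\im[s(\kappa Q-N)]<0$.
\item[(ii)] In all other cases
\begin{equation}\label{eq:key}
\mathcal F\equiv\frac{5\omega^2}{b^2}\,\re\Bigl[\frac s\lambda(P+\kappa m)\Bigr]+\re\bigl[\bar\kappa(\kappa Q-N)\bigr]>0 .
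\end{equation}
\end{enumerate}
\end{lemma}

The lemma concerns elementary functions only, and is proved in appendices~\ref{app:avg}--\ref{app:high}. The factor $b^{-2}$ converts the weight of the energy equation into that of the density equation. The coefficient $5$ is chosen so that the two cross terms cancel to leading order for long sound waves.

\begin{theorem}\label{thm:stab}
Let $F$ be any isotropic probability density on $\mathbb R^3$ with $\langle v^2\rangle=3$. Then $I-\hat K(\lambda,\bfk)$ is invertible whenever $\re\lambda\geq0$ and $\bfk\neq0$. The linearized BGK equation thus has no growing or neutral mode at any nonzero wavenumber.
\end{theorem}

\begin{proof}
We must show that $\Delta$ has no zero with $\re\lambda\geq0$, and we begin with the imaginary axis. At $\lambda=0$ we have
\[
1-A=\int_0^1\frac{b^2x^2\,dx}{1+b^2x^2}\;\geq\;m=\int_0^1\frac{b^2x^2\,dx}{(1+b^2x^2)^2}>0 .
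\]
Hence $P\geq0$, $Q>0$ and $N>0$, and so $\Delta(0,k)>0$.

Now suppose that $\Delta(i\omega,k)=0$ with $\omega\neq0$. By complex conjugation we may take $\omega>0$. The real parts of $A$ and $sB$ are averages of $1/(1+y^2)$ over real values of $y$, so that $\re Q>0$. A nontrivial solution of~(\ref{eq:sys}) therefore has $\rho\neq0$, and $\kappa=p/\rho$ satisfies
\begin{equation}\label{eq:two}
\langle P+\kappa m\rangle=0,\qquad \langle b^2(\kappa Q-N)\rangle=0 .
\end{equation}
In case (i) of Lemma~\ref{lem:shell} one of these equations is violated. In case (ii) they give $\langle b^2\mathcal F\rangle=0$, which contradicts~(\ref{eq:key}).

We next show that $\Delta\to3$ as $|\lambda|+k\to\infty$ in $\re\lambda\geq0$. Since
\[
\frac{2s}{s^2+y^2}=\frac1{s+iy}+\frac1{s-iy},\qquad|\lambda|\leq|s|,
\]
it is enough that $\langle(1+v^2)|s+iky|^{-1}\rangle\to0$ for $y=v_1$ and $y=\pm v$. If $k$ stays bounded, this follows by dominated convergence. If $k\to\infty$, it holds uniformly in $\lambda$. Indeed $|s+iky|\leq L$ confines $y$ to an interval of length $2L/k$, and the distribution of $y$ has no atoms.

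Finally, $\Delta$ is analytic in $\lambda$ and continuous in $k>0$. Its zeros can neither cross the imaginary axis nor arrive from infinity. By the argument principle their number in $\re\lambda>0$ is independent of $k$, and for large $k$ there are none.
\end{proof}

\subsection{Two dimensions}

Theorem~\ref{thm:stab} does not follow from the conservation laws and the positivity of the rates~(\ref{eq:rates}), since these also hold in the plane.

\begin{proposition}\label{prop:2d}
For $D=2$ there is a smooth, compactly supported isotropic density $F$ for which the linearized BGK equation has a mode with $\re\lambda>0$.
\end{proposition}

\begin{proof}
First let $F$ be concentrated on the circle $v^2=2$. Then $\Delta=2(PQ+mN)$, with
\[
A=(s^2+b^2)^{-1/2},\qquad B=s(s^2+b^2)^{-3/2},\qquad C=(1-sA)/b^2 .
\]
Put $s=ib+b^{1/3}\zeta$ and let $b\to\infty$. Locally uniformly in $\re\zeta>0$, the quantities $A$ and $\lambda C$ tend to zero, while $sB$ and $\lambda B$ tend to $Z=-(2i\zeta)^{-3/2}$. Hence
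\[
PQ+mN\longrightarrow(1-Z/2)^2-Z^2/4=1+(2i\zeta)^{-3/2},
\]
which vanishes at $\zeta=\frac12e^{i\pi/6}$. By Hurwitz's theorem $\Delta$ has a zero with $\re\lambda\sim\frac{\sqrt3}4b^{1/3}$.

Fix a value of $k$ for which this zero has $\re\lambda>0$. Approximate the circle by smooth normalized isotropic densities supported in shrinking annuli. Their functions $\Delta$ converge locally uniformly, and by Hurwitz's theorem the zero persists.
\end{proof}

\section{The incompressible limit}\label{sec:limit}

We return to $D=3$ and work on the torus $\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$, in the diffusive scaling
\begin{equation}\label{eq:scaled}
\epsilon^2\frac{\partial\phi}{\partial t}+\epsilon\,\bfv\cdot\nabla\phi=M(W[\phi])-\phi .
\end{equation}
We now assume that $F\in C^5$ and that, for some $\beta>7$,
\begin{equation}\label{eq:decay}
|\partial^\alpha F(\bfv)|\leq C(1+v)^{-\beta-|\alpha|}\qquad\text{for }|\alpha|\leq5 .
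\end{equation}
For a power law tail, $\beta>7$ is exactly the condition that $r$ be finite. The profile may vanish on open sets and need not be monotone. From here on $C$ denotes a constant independent of $\epsilon$. We fix $\gamma\in(0,1]$ with $\gamma<\beta-7$, and use the norms
\[
\|g\|_j=\int(1+v)^j\,\|g(\cdot,\bfv)\|_{H^2(\mathbb T^3)}\,d^3v .
\]

\begin{theorem}\label{thm:limit}
Let $F$ be an isotropic probability density with $\langle v^2\rangle=3$ that satisfies~(\ref{eq:decay}). Let $(\bfu_0,p_0,\theta)$ be a smooth solution on $[0,t_*]\times\mathbb T^3$, of any size, of
\begin{equation}\label{eq:nsf}
\begin{split}
\partial_t\bfu_0+\bfu_0\cdot\nabla\bfu_0+\nabla p_0&=\nabla^2\bfu_0,\qquad\nabla\cdot\bfu_0=0,\\
\partial_t\theta+\bfu_0\cdot\nabla\theta&=r\nabla^2\theta ,
\end{split}
\end{equation}
and put $W_0=(-\theta,\bfu_0,0)$. For all sufficiently small $\epsilon$, equation~(\ref{eq:scaled}) with initial value $M(W_*+\epsilon W_0(0))$ has a nonnegative mild solution on $[0,t_*]$, and
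\begin{equation}\label{eq:rate}
\sup_{0\leq t\leq t_*}\|\phi-F-\epsilon M'W_0\|_2\leq C\epsilon^{1+\gamma}.
\end{equation}
In particular the density, velocity and temperature of $\phi$ are $1-\epsilon\theta$, $\epsilon\bfu_0$ and $1+\epsilon\theta$, up to errors $O(\epsilon^{1+\gamma})$ in $H^2$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Linear evolution}

In the unscaled time $\tau=t/\epsilon^2$, a Fourier mode of the linearized equation with initial value $\hat h$ has moments that satisfy
\begin{equation}\label{eq:volterra}
W=W^{\rm f}+K*W,\qquad W^{\rm f}(\tau)=e^{-\tau}\int\psi\,e^{-i\bfk\cdot\bfv\tau}\hat h\,d^3v .
\end{equation}
Here $\bfk\in\epsilon\mathbb Z^3$, and $K(\tau)=e^{-\tau}\int\psi e^{-i\bfk\cdot\bfv\tau}M'd^3v$ has Laplace transform $\hat K$. The solution is $W=W^{\rm f}+G*W^{\rm f}$, where
\begin{equation}\label{eq:G}
\hat G=\hat K+\hat K(I-\hat K)^{-1}\hat K .
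\end{equation}

\begin{lemma}\label{lem:G}
There is $a\in(0,\frac14]$ such that $|G(\tau)|\leq C\exp(-a\underline k^2\tau)$ for all $\bfk$, where $\underline k=\min(k,1)$.
\end{lemma}

\begin{proof}
By Plancherel's theorem $\hat K$ is square integrable on each line $\re\lambda=-\delta\geq-\frac12$, uniformly in $\bfk$. If $(I-\hat K)^{-1}$ is uniformly bounded on such a line, the inversion integral of~(\ref{eq:G}) along it is therefore $O(e^{-\delta\tau})$. As in the proof of Theorem~\ref{thm:stab}, $\hat K\to0$ when $|\lambda|+k\to\infty$ in $\re\lambda\geq-\frac12$, so the contour may be shifted.

Fix a small $k_0>0$. For $k\geq k_0$, Theorem~\ref{thm:stab} and compactness give a $\delta>0$ such that $(I-\hat K)^{-1}$ is uniformly bounded in $\re\lambda\geq-\delta$. This proves the lemma for such $k$.

For $k\leq k_0$ we have $I-\hat K=(\lambda/s)I+O(k)$. The inverse is thus bounded in $\re\lambda\geq-\frac12$ outside the disc $|\lambda|<\frac14$. By Rouch\'e's theorem, the determinant of the longitudinal block has three zeros in this disc, and each transverse scalar has one.

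Write~(\ref{eq:expand}) in the eigenbasis of $\mathsf A$ and consider the circle
\[
|\lambda+ikc_j+k^2d_j|=\tfrac12k^2d_j ,
\]
with $c_j=0$ for the shear modes. On this circle the $j$th diagonal entry is $\lambda+ikc_j+k^2d_j+o(k^2)$. The other diagonal entries of the same block have modulus of order $k$, and the off-diagonal entries are $O(k^2)$. For small $k_0$ each circle therefore contains exactly one of the zeros of its block, and the inverse of the block is $O(k^{-2})$ on it. The integral around the circle is $O(e^{-d_jk^2\tau/2})$. We add these contributions to the integral along $\re\lambda=-\frac12$. For $\bfk=0$ we have simply $G=I$.
\end{proof}

Let $S(t)h$ denote the moments at time $t$ of the solution of the linearization of~(\ref{eq:scaled}) with initial value $h$. In general $|W^{\rm f}|\leq Ce^{-\tau}\int(1+v)^2|\hat h|\,d^3v$. If $W[h]=0$ we may subtract one from the exponential in~(\ref{eq:volterra}), which gives, for $0<\gamma'\leq1$,
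\[
|W^{\rm f}|\leq C\underline k^{\gamma'}e^{-\tau/2}\int(1+v)^{2+\gamma'}|\hat h|\,d^3v .
\]
We apply Lemma~\ref{lem:G}, note that $\underline k^{\gamma'}e^{-a\underline k^2\tau}\leq C\tau^{-\gamma'/2}$, and sum over the modes by Minkowski's inequality. The result is
\begin{equation}\label{eq:S}
\begin{split}
\|S(t)h\|_{H^2}&\leq C\|h\|_2,\\
\|S(t)h\|_{H^2}&\leq C\epsilon^{\gamma'}t^{-\gamma'/2}\|h\|_{2+\gamma'}\qquad\text{if }W[h]=0 .
\end{split}
\end{equation}

\subsection{Approximate solution}

Writing $\phi=F+\epsilon g$, we obtain
\begin{equation}\label{eq:g}
\epsilon^2\partial_tg+\epsilon\,\bfv\cdot\nabla g+g=M'W[g]+\epsilon\,\mathcal N_\epsilon(W[g]),
\end{equation}
where
\[
\mathcal N_\epsilon(W)=\int_0^1(1-y)\,M''(W_*+y\epsilon W)(W,W)\,dy .
\]
The moments of $\mathcal N_\epsilon(W)$ vanish, because $M(W)$ has moments $W$. By~(\ref{eq:decay}), the derivatives of $M$ up to order five are $O((1+v)^{-\beta})$ near $W_*$. Since $H^2(\mathbb T^3)$ is an algebra, it follows that on bounded sets of $H^2$, for small $\epsilon$,
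\begin{equation}\label{eq:lip}
\|\mathcal N_\epsilon(W)-\mathcal N_\epsilon(\tilde W)\|_3\leq C\|W-\tilde W\|_{H^2},\qquad
\|\mathcal N_\epsilon(W)-\mathcal N_0(W)\|_3\leq C\epsilon .
\end{equation}

We take $g_{\rm a}=M'W_0+\epsilon g_1$, with
\begin{equation}
\begin{split}
g_1&=M'W_1+\mathcal N_0(W_0)-\bfv\cdot\nabla M'W_0,\\
W_1&=(0,\bfj_1,e_1)=\bigl(0,\;r\nabla\theta-\theta\bfu_0,\;p_0+\tfrac13u_0^2\bigr).
\end{split}
\end{equation}
Because $\nabla\cdot\bfu_0=0$, the term $\bfv\cdot\nabla M'W_0$ has zero moments, and so $W[g_1]=W_1$. Substitution shows that $g_{\rm a}$ satisfies~(\ref{eq:g}) with the extra term $\epsilon^2E+\epsilon^3\partial_tg_1$ on the right, where
\begin{equation}
E=\partial_tM'W_0+\bfv\cdot\nabla g_1-\epsilon^{-1}\bigl[\mathcal N_\epsilon(W_0+\epsilon W_1)-\mathcal N_0(W_0)\bigr].
\end{equation}
Both $\|E\|_{2+\gamma}$ and $\|\partial_tg_1\|_2$ are bounded, by~(\ref{eq:lip}) and the inequality $\beta>7+\gamma$.

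To find the moments of $E$ we use the fluxes $\int\bfv\psi M\,d^3v$ of a local equilibrium. These are $\rho\bfu$, $\rho\bfu\bfu+\rho T\bfone$ and $\frac13\rho(u^2+5T)\bfu$. Their quadratic parts give the fluxes of $\mathcal N_0(W_0)$, and~(\ref{eq:weak}) gives those of the other two terms of $g_1$. The three fluxes of $g_1$ are then
\begin{equation}
\bfj_1,\qquad
\bfu_0\bfu_0+\bigl(e_1-\tfrac13u_0^2\bigr)\bfone-\nabla\bfu_0-(\nabla\bfu_0)^T,\qquad
\tfrac53\bigl(\bfj_1+\theta\bfu_0-r\nabla\theta\bigr).
\end{equation}
The last vanishes by our choice of $\bfj_1$. The mass and momentum components of $W[E]=0$ are the temperature and velocity equations in~(\ref{eq:nsf}). Hence $W[E]=0$.

\subsection{Estimate of the remainder}

For fixed $\epsilon$, free transport is a strongly continuous group of isometries for $\|\cdot\|_2$, and the right-hand side of~(\ref{eq:g}) is locally Lipschitz. A unique local mild solution therefore exists, and it continues for as long as $W[g]$ remains bounded in $H^2$ with $\epsilon W[g]$ small. Duhamel's formula for~(\ref{eq:scaled}) shows that $\phi\geq0$.

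The difference $h=g-g_{\rm a}$ has $\|h(0)\|_2\leq C\epsilon$. It solves the linearized equation with the source
\[
\epsilon\bigl[\mathcal N_\epsilon(W[g])-\mathcal N_\epsilon(W[g_{\rm a}])\bigr]-\epsilon^2E-\epsilon^3\partial_tg_1 ,
\]
which enters Duhamel's formula with a factor $\epsilon^{-2}$. To the first two terms we apply the second estimate in~(\ref{eq:S}), with $\gamma'=1$ and $\gamma'=\gamma$ respectively. To the third we apply the first estimate. As long as $\|W[h]\|_{H^2}\leq1$, this gives
\begin{equation}
\|W[h](t)\|_{H^2}\leq C\epsilon^\gamma+C\int_0^t\frac{\|W[h](t')\|_{H^2}}{\sqrt{t-t'}}\,dt' .
\end{equation}
The singular Gronwall inequality yields $\|W[h]\|_{H^2}\leq C\epsilon^\gamma$. For small $\epsilon$ the solution therefore exists up to $t_*$. Finally $\|(\epsilon^2\partial_t+\epsilon\bfv\cdot\nabla+1)h\|_2\leq C\epsilon^\gamma$, and integration along characteristics gives $\|h\|_2\leq C\epsilon^\gamma$. This proves Theorem~\ref{thm:limit}.

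\subsection{Nonlinear stability}

The same estimates apply when the Knudsen number is not small.

\begin{theorem}\label{thm:nonlin}
Let $F$ be as in Theorem~\ref{thm:limit} and fix any $\epsilon>0$. There are $\delta,a',C_\epsilon>0$ with the following property. If $\phi(0)$ has the same total mass, momentum and energy as $F$, and $\|\phi(0)-F\|_2\leq\delta$, then the solution of~(\ref{eq:scaled}) is global and
\[
\|\phi(t)-F\|_2\leq C_\epsilon e^{-a't}\|\phi(0)-F\|_2 .
\]
\end{theorem}

\begin{proof}
The mode $\bfk=0$ of $g(0)$ and of $\mathcal N_\epsilon$ has zero moments, and contributes nothing to $W[g]$. All other modes have $k\geq\epsilon$. By Lemma~\ref{lem:G} there is thus $a'\in(0,\frac12\epsilon^{-2})$ such that, while $W[g]$ is small,
\[
\|W[g](t)\|_{H^2}\leq C_\epsilon e^{-a't}\|g(0)\|_2+C_\epsilon\int_0^te^{-a'(t-t')}\|W[g](t')\|_{H^2}^2\,dt' .
\]
For small $\delta$ a continuity argument gives $\|W[g](t)\|_{H^2}\leq2C_\epsilon e^{-a't}\|g(0)\|_2$. We then integrate~(\ref{eq:g}) along characteristics.
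\end{proof}

\section{Conclusions}

In three dimensions, the BGK gas at rest is linearly stable for every isotropic equilibrium profile of finite energy. Under the regularity condition~(\ref{eq:decay}) it is nonlinearly stable, and its low Mach number flows obey the incompressible Navier-Stokes equations with the viscosity found in~\cite{lb}. The profile enters the limit only through the thermal diffusivity $r$, so that the Prandtl number is $1/r\leq5/3$. Neither an entropy nor a self-adjoint collision operator is needed for these conclusions.

The dimension is essential. For the profile of Proposition~\ref{prop:2d}, a mode of the linearized equation grows like $e^{\re\lambda\,t/\epsilon^2}$ in the diffusive scaling whenever its wavelength fits the torus. The Chapman-Enskog expansion at Navier-Stokes order gives no warning of this.

We have treated a constant collision time, a periodic domain, and initial data that excite no sound waves at leading order. We have not determined which two-dimensional profiles are stable, nor whether Theorem~\ref{thm:stab} survives a collision frequency that depends on speed.

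\appendix

\section{Angular averages}\label{app:avg}

The three appendices prove Lemma~\ref{lem:shell}. Decimal constants are rounded in the safe direction. For $\lambda=i\omega$ we put
\[
w=\omega^2,\qquad n=1+w,\qquad\sigma=w/n,\qquad c=1-2\sigma,\qquad z=b^2/n,
\]
and define
\begin{gather*}
U(z)=\frac n{|s^2+b^2|^2}=\frac1{w(1-z)^2+(1+z)^2}=\frac1{n(1+2cz+z^2)},\\
X=zU,\qquad U_j=\int_0^1x^jU(zx^2)\,dx,\qquad Y=zU_2 .
\end{gather*}
Regarded as functions of $b$, $U_0$ and $Y$ are the means of $U$ and $X$ over $[0,b]$. From~(\ref{eq:ABC}),
\[
sB=\bar sU+sX,\qquad A=\bar sU_0+sY,\qquad sC=\bar sU_2+szU_4 .
\]

Let $\eta=2\sqrt{\sigma z}/(1+z)\leq\sqrt\sigma$. Evaluating $\im A$, we find
\begin{equation}\label{eq:Lam}
\Lambda\equiv U_0-Y=-\frac{\im A}\omega=\frac{\mathrm{artanh}\,\eta}{\eta\,(n+b^2)},\qquad U+X=\frac1{(1-\eta^2)(n+b^2)} .
\end{equation}
Define $V=\frac12(U+X-\Lambda)$. Then $2(n+b^2)V=\sum_{j\geq1}\frac{2j}{2j+1}\eta^{2j}$. The coefficients lie between $\frac23$ and $1$, and so
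\begin{equation}\label{eq:V}
\frac43\,\frac{\sigma X}{1+z}\leq V\leq2\,\frac{\sigma X}{1+z}.
\end{equation}
Substituting $U_0=U+X+Y-2V$ in the definitions gives
\begin{equation}\label{eq:parts}
\begin{aligned}
m&=m_0-\lambda m_1,& m_0&=Y-V,\qquad m_1=X-V,\\
Q&=q+\lambda(U-V),& q&=1-U-X-Y+V>0,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:R}
R\equiv\re(sP/\lambda)=1-U-3Y,\qquad \im(sN)/\omega=U+Y+2U_2+2zU_4 .
\end{equation}

Since $sm=\frac12b^2(B-C)$, the form~(\ref{eq:key}) is
\begin{equation}\label{eq:Fform}
\mathcal F=\frac{5\sigma}zR+q|\kappa|^2-\re(\kappa\Gamma),\qquad
\Gamma=\bar m+\lambda\Bigl[\tfrac52(B-C)-\bar B-2\bar C\Bigr].
\end{equation}
We have $\im B=-2\omega U/n$ and $\im C=-2\omega U_2/n$. With $h(z)=(z+c)U(z)$, we also have $\re B=h(z)$ and $\re C=\int_0^1x^2h(zx^2)dx=zU_4+cU_2$. Hence $\Gamma=\Gamma_1+\lambda\Gamma_2$, where
\begin{equation}\label{eq:Gam}
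\Gamma_1=7\sigma U+(z-\sigma)U_2-V,\qquad\Gamma_2=m_1+\tfrac32\,\re(B-3C).
\end{equation}
Integration by parts gives $B-3C=-2\int_0^1b^2x^4(s^2+b^2x^2)^{-2}dx$, and therefore
\begin{equation}\label{eq:G2}
|\Gamma_2-m_1|\leq3zU_4 .
\end{equation}
The bounds~(\ref{eq:J}) and~(\ref{eq:J2}) below show that $U_2\leq U$ for $z\leq1$. Since $V\leq2\sigma U$, it follows that $\Gamma_1\geq0$ in all cases.

\section{Frequencies below the collision frequency}\label{app:low}

Here $\omega\leq1$, so that $\sigma\leq\frac12$ and $0\leq c<1$. A tilde denotes division by $U(z)$. We write $J=\tilde U_2$, $J'=\tilde U_4$ and $\varpi=w(1-z)^2$.

\subsection{Bounds on the averages}

As $U$ is decreasing, $J\geq\frac13$ and $J'\geq\frac15$. We claim that
\begin{equation}\label{eq:J}
3J\leq1+\alpha z,\qquad\text{with }\alpha=\tfrac9{10}\text{ for all }z,\text{ and }\alpha=\tfrac45\text{ for }z\leq1 .
\end{equation}
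With $y=zx^2$, it suffices that $\frac d{dx}[x^3(1+\alpha y)U(y)]\geq3x^2U(y)$. This is equivalent to
\[
(5\alpha-4c)+(6\alpha c-4)y+\alpha y^2\geq0 ,
\]
which is linear in $c$. At $c=1$ all the coefficients are nonnegative. At $c=0$ the inequality $5\alpha-4y+\alpha y^2\geq0$ holds in both stated cases.

From~(\ref{eq:parts}), (\ref{eq:R}), (\ref{eq:Gam}) and~(\ref{eq:J}) we obtain
\begin{equation}\label{eq:low}
\begin{split}
\tilde R&\geq\varpi+z+(1-\alpha)z^2,\\
\tilde q&\geq\varpi+\tfrac23z+\bigl(1-\tfrac\alpha3\bigr)z^2+\tilde V,\\
\tilde\Gamma_1&\leq\tfrac{20}3\sigma+\tfrac13z+\tfrac\alpha3z(z-\sigma)_+-\tilde V .
\end{split}
\end{equation}
By~(\ref{eq:V}), $\tilde V\geq\sigma z(1-z/3)\geq\frac23\sigma z$ for $z\leq1$, and $\tilde V\geq\frac23\sigma$ for $z\geq1$.

For $\Gamma_2$ we have the upper bound
\[
\tilde\Gamma_2=z-\tilde V+\tfrac32\bigl[z(1-3J')+c(1-3J)\bigr]\leq\tfrac85z-\tilde V .
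\]
To bound it below, put $x_0=(1+z)^{-1/2}$. Since $c\geq0$, the integrand $x^4U(zx^2)/U(z)$ of $J'$ is at most $\min(1,x^4/x_0^4)$. Hence $J'\leq1-\frac45x_0$. Using~(\ref{eq:G2}) and $\tilde V\leq zx_0^2$, we find
\[
\tilde\Gamma_2\geq z\bigl(-2+\tfrac{12}5x_0-x_0^2\bigr).
\]
This is at least $-2z$ for all $z$, and at least $-z$ for $z\leq1$. We also have $(\frac85-\frac23\sigma)^2\leq\frac{13}4(1-\sigma)$, by convexity and the values at $\sigma=0,\frac12$. It follows that
\begin{equation}\label{eq:G2low}
|\tilde\Gamma_2|\leq2z\quad\text{for all }z,\qquad n\tilde\Gamma_2^2\leq\tfrac{13}4z^2\quad\text{for }z\leq1 .
\end{equation}

\subsection{Proof of part (i)}

Write $s\kappa=\xi+\lambda\zeta$ with $\xi,\zeta$ real, so that $|\xi|\leq1$ and $|\zeta|\leq1/\omega$. By~(\ref{eq:V}), $0\leq V\leq\min(U,X)$.

Suppose that $\zeta\geq0$. Then $\re[s(P+\kappa m)/\lambda]=R-\xi m_1+\zeta m_0$. We have $Y\geq X/3\geq V/(6\sigma)$, and so
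\[
-m_0\leq\Bigl(1-\frac1{6\sigma}\Bigr)V\leq\tfrac32\sigma V\leq\omega V .
\]
The expression is therefore at least $R-(X-V)-V=R-X$, which is positive by~(\ref{eq:low}).

Suppose that $\zeta<0$. Then by~(\ref{eq:R}),
\[
\im[s(\kappa Q-N)]/\omega=\xi(U-V)+\zeta q-\im(sN)/\omega<U-U=0 .
\]

\subsection{Proof of part (ii)}

We now have $|\kappa|>n^{-1/2}$. Suppose that $\tilde\Gamma_1\leq\frac{20}3\sigma+L$ with $L\geq0$, and put $q'=\tilde q-\sqrt n\,L$. Since $L|\kappa|\leq\sqrt nL|\kappa|^2$,
\[
\tilde{\mathcal F}\geq\frac{5\sigma}z\tilde R+q'|\kappa|^2-|\kappa|\Bigl(\tfrac{400}9\sigma^2+w\tilde\Gamma_2^2\Bigr)^{1/2}.
\]
The right-hand side is positive if
\begin{equation}\label{eq:target}
\frac{q'\tilde R}z>\frac{20}9\sigma+\frac n{20}\tilde\Gamma_2^2 .
\end{equation}

\paragraph{The case $z\leq1$.}
We use $\alpha=\frac45$ and $(z-\sigma)_+\leq(1-\sigma)z$, and take
\[
L=\tfrac13(1-2\sigma)z+\tfrac4{15}(1-\sigma)z^2 .
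\]
As $\sqrt n\leq1+\sigma$ and $\sqrt n(1-\sigma)\leq1-\sigma/2$,
\[
q'\geq\varpi+z\Bigl(\tfrac13+\tfrac43\sigma+\tfrac7{15}z+\tfrac23\sigma^2-\tfrac15\sigma z\Bigr)\geq\varpi+z\Bigl(\tfrac13+\tfrac43\sigma+\tfrac9{20}z\Bigr).
\]
We multiply this by the bound for $\tilde R$, and use~(\ref{eq:G2low}) and $\varpi^2\geq\varpi z(1-z)-\frac14z^2(1-z)^2$. The difference of the two sides of~(\ref{eq:target}) is then at least
\[
\varpi\Bigl(\tfrac73+\tfrac43\sigma-\tfrac7{20}z\Bigr)+z\Bigl(\tfrac1{12}+\tfrac{17}{20}z-\tfrac4{25}z^2\Bigr)+\tfrac43\sigma z\Bigl(1+\tfrac z5\Bigr)-\tfrac{20}9\sigma .
\]
The second term is at least $\frac34z^2$. After this replacement, multiplication by $n$ gives exactly
\[
\Bigl(\tfrac{11}3-\tfrac7{20}z\Bigr)w^2(1-z)^2-\tfrac{63}{20}wz(1-z)+\tfrac34z^2+w\Bigl(\tfrac19-\tfrac8{15}z+\tfrac9{10}z^2-\tfrac7{20}z^3\Bigr).
\]
The first three terms are a positive definite form in $w(1-z)$ and $z$, because $(63/20)^2<3\cdot\frac{199}{60}$. On $[0,1]$ the last cubic has its minimum at $z=8/21$, where it exceeds $0.019$. This proves~(\ref{eq:target}).

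\paragraph{The case $z\geq1$.}
We use $\alpha=\frac9{10}$ and take $L=\frac13z+\frac3{10}z(z-\sigma)-\frac23\sigma\geq0$. Since $\sqrt n<\frac{10}7$,
\[
q'\geq\varpi+\tfrac4{21}z+\tfrac{19}{70}z^2+\tfrac{43}{21}\sigma,\qquad\tilde R/z\geq\tfrac{11}{10}.
\]
The difference of the two sides of~(\ref{eq:target}) is at least
\[
w(1-z)^2+0.2z+0.29z^2-0.2(1+w)z^2 .
\]
This is linear in $w$. It is positive at $w=0$, and at $w=1$ it equals $0.89z^2-1.8z+1>0$.

\section{Frequencies above the collision frequency}\label{app:high}

Here $\omega\geq1$, so that $\sigma\geq\frac12$ and $c\leq0$. By~(\ref{eq:Fform}), $\mathcal F>0$ for every $\kappa$ provided that $z|\Gamma|^2<20\sigma qR$. We write this condition as
\begin{equation}\label{eq:high}
\mathcal A^2+\mathcal B^2<20qR,\qquad\mathcal A=\sqrt{z/\sigma}\;\Gamma_1,\qquad\mathcal B=b\,\Gamma_2 .
\end{equation}
For $z\geq1$ we put $\nu=z^{-1/2}$.

\subsection{Bounds on the averages}

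The following facts are immediate from the definition of $U$:
\begin{gather}
X=\frac1{4+(b-n/b)^2}\leq\frac14,\qquad bY\leq\int_0^\infty X\,db=\frac\pi4,\qquad U\leq\frac1{4\sigma},\label{eq:X}\\
U+X\leq\min\Bigl(\frac1{1+z},\frac{1+\sqrt\sigma}{4\sqrt\sigma}\Bigr),\qquad q=1-\tfrac12(U+X)-\tfrac12(U_0+Y).\label{eq:UX}
\end{gather}
Moreover $(1+z^2)U$ is nondecreasing on $[0,1]$. For $z\leq1$ this gives $U(zx^2)\leq[1+z^2(1-x^4)]U(z)$, and hence
\begin{equation}\label{eq:J2}
3U_2\leq\bigl(1+\tfrac47z^2\bigr)U .
\end{equation}

\paragraph{Lower bounds for $R$.}
At fixed $z$ the function $U$ decreases with $n$, and so $R$ increases with $n$. Let $z\leq1$. At $n=2$, (\ref{eq:J2}) gives
\[
U+3Y\leq\frac{1+z+\frac47z^3}{2(1+z^2)}=\frac9{14}-\frac{(1-z)(2-5z+4z^2)}{14(1+z^2)}\leq\frac9{14}.
\]
At $n=4$ we have $U\leq\frac13$, whence $3Y\leq z/3$, and also $U\leq\frac14+\frac13(1-z)$. Thus $U+3Y\leq\frac7{12}$.

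For $z\geq1$, (\ref{eq:X}) gives $U\leq\nu^2/4$ and $Y(z)\leq\nu Y(1)+\frac14(1-\nu)$. Together with $bY\leq\pi/4$ these yield
\[
R\geq\max\bigl(\tfrac14+c_1\nu,\;1-c_2\nu\bigr)-\tfrac14\nu^2 ,
\]
with $(c_1,c_2)=(\frac5{14},1.667)$ for $n\geq2$ and $(\frac5{12},1.179)$ for $n\geq4$. Each branch is concave in $\nu$. It is therefore enough to evaluate at $\nu=0$, at $\nu=1$, and at a point where we change branch, which we take to be $0.37$ and $0.47$ respectively. In summary,
\begin{equation}\label{eq:Rtable}
R\geq\quad
\begin{array}{c|cc}
&z\leq1&z\geq1\\ \hline
n\geq2&5/14&0.347\\
n\geq4&5/12&0.39
\end{array}
\end{equation}

\paragraph{Upper bounds for $\mathcal A$.}
For $z\leq1$, (\ref{eq:J2}) and~(\ref{eq:V}) give $(z-\sigma)U_2\leq\frac{11}{42}X\leq V$. Hence, by~(\ref{eq:UX}),
\begin{equation}\label{eq:A1}
\mathcal A\leq7\sqrt{\sigma z}\,U=\tfrac72\eta\,(U+X)\leq\tfrac78(1+\sqrt\sigma).
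\end{equation}
For $z\geq1$ we have $V\geq\frac23\sigma U$. With $y=\sqrt{\sigma/z}$, (\ref{eq:X}) gives
\begin{equation}\label{eq:A2}
\mathcal A\leq\tfrac{19}3yX+(1-y^2)\frac{bY}\omega\leq\tfrac{19}{12}y+\tfrac\pi4(1-y^2).
\end{equation}
The last expression is increasing on $0\leq y\leq1$.

\paragraph{Bounds for $m_1$.}
Let $d=|s^2+b^2|^2$, and define $\vartheta\in(0,\pi)$ by $\sqrt d\,e^{i\vartheta}=n-b^2+2ib$. Then
\[
X=\tfrac14\sin^2\vartheta,\qquad b(X-U)=-\tfrac12\sin\vartheta\cos\vartheta .
\]
Since $\mathrm{artanh}\,\eta\leq\eta/\sqrt{1-\eta^2}$, (\ref{eq:Lam}) gives $0\leq b\Lambda\leq b/\sqrt d=\frac12\sin\vartheta$. As $m_1=\frac12(\Lambda+X-U)$, we obtain
\begin{equation}\label{eq:m1}
-\tfrac18\leq bm_1\leq\tfrac14\sin\vartheta\,(1-\cos\vartheta)\leq
\begin{cases}1/4,&z\leq1,\\0.325,&z\geq1.\end{cases}
\end{equation}

\subsection{The range $2\leq n\leq4$}

Here $\frac12\leq\sigma\leq\frac34$, and we bound $\mathcal B$ by means of~(\ref{eq:G2}).

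Let $z\leq1$. Since $U\leq1/(4\sigma)$, we have $3bzU_4\leq3/(20\sigma\sqrt{1-\sigma})\leq0.425$. Thus $|\mathcal B|\leq0.675$ and $\mathcal B^2<0.46$. By~(\ref{eq:UX}), (\ref{eq:Rtable}) and~(\ref{eq:A1}),
\[
20qR-\mathcal A^2\geq\frac{50}7\Bigl(\frac34-\frac1{4\sqrt\sigma}\Bigr)-\frac{49}{64}(1+\sqrt\sigma)^2 .
\]
The right-hand side is concave in $\sqrt\sigma$ and exceeds $0.59$ at both ends of the range. This proves~(\ref{eq:high}).

Let $z\geq1$, and put $y=b-n/b\geq0$. Then $b=y/2+\sqrt{n+y^2/4}$, and so
\[
bX\leq\frac{2+y/2+y^2/16}{4+y^2}\leq0.54 .
\]
We split the integral $3bzU_4=3b^{-2}\int_0^bb'^2X\,db'$ at $b'=\sqrt n$. This gives $3bzU_4\leq0.425\nu^2+0.81(1-\nu^2)$. With~(\ref{eq:m1}),
\[
|\mathcal B|\leq0.75+0.385(1-\nu^2),\qquad\mathcal B^2\leq0.563+1.46(1-\nu).
\]
From~(\ref{eq:A2}) we have $\mathcal A\leq1.568$. From~(\ref{eq:UX}), $U+X\leq\nu/2$ and $U_0+Y\leq0.604$, so that $q\geq0.448+\frac14(1-\nu)$. Therefore
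\[
\mathcal A^2+\mathcal B^2\leq3.03+1.46(1-\nu)<3.10+1.73(1-\nu)\leq20qR .
\]

\subsection{The range $n\geq4$}

We first show that $q\geq\frac12$. For $z\leq1$ we have $U+X\leq0.539$ by~(\ref{eq:UX}), and $U_0+Y\leq\frac13+\frac19$. For $z\geq1$ we have $U+X\leq\frac12$, and hence also $U_0+Y\leq\frac12$. By~(\ref{eq:Rtable}), (\ref{eq:A1}) and~(\ref{eq:A2}),
\begin{equation}\label{eq:slack}
20qR-\mathcal A^2\geq
\begin{cases}
\frac{25}6-\frac{49}{16}>1.1,&z\leq1,\\[2pt]
3.9-\bigl(\frac{19}{12}\bigr)^2>1.39,&z\geq1.
\end{cases}
\end{equation}

It remains to bound
\begin{equation}\label{eq:Bsplit}
\mathcal B=bm_1+\tfrac32bh(z)-\tfrac92b\int_0^1x^2h(zx^2)\,dx .
\end{equation}
Since $\im(s^2+b^2)=2\omega$, we have $|h|\leq1/(4\omega)$, that is, $|bh|\leq\frac14\sqrt{z/\sigma}$. For $z\leq1$ this is at most $0.289$. For $z\geq1$ we put $\delta=1-\sigma\leq\frac14$ and use instead
\[
bh=-\tfrac14\sin2\vartheta+2X\sqrt{\delta/z}\leq\tfrac14\bigl(\sqrt\delta+\sqrt{1+\delta}\bigr)\leq0.405 .
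\]

The function $h(z)$ is negative only for $z<|c|$, where $|c|=1-2\delta\leq\sigma$. The last term of~(\ref{eq:Bsplit}) is therefore at most $\frac38\sqrt{z/\sigma}\,\min\bigl(1,(|c|/z)^{3/2}\bigr)$. This gives the upper bounds
\begin{align*}
\mathcal B&\leq\frac14+\frac{3\bigl(1+\sqrt{2\sigma-1}\bigr)}{8\sqrt\sigma}\leq1&&(z\leq1),\\
\mathcal B&\leq0.325+\tfrac38\bigl(\sqrt\delta+\sqrt{1+\delta}+1-2\delta\bigr)\leq0.325+\tfrac{13}{16}<1.14&&(z\geq1).
\end{align*}

For the lower bounds, suppose first that $z\leq|c|$. The last term of~(\ref{eq:Bsplit}) is then nonnegative, and $\mathcal B\geq-\frac18-\frac32(0.289)>-0.56$. If $z\geq|c|$ the middle term is nonnegative, and the last is at least $-\frac94$ times the supremum of $bh$ over $[0,z]$. Hence $\mathcal B>-0.78$ for $z\leq1$, and $\mathcal B>-1.04$ for $z\geq1$.

Thus $\mathcal B^2\leq1$ for $z\leq1$ and $\mathcal B^2<1.3$ for $z\geq1$. Comparison with~(\ref{eq:slack}) proves~(\ref{eq:high}) and completes the proof of Lemma~\ref{lem:shell}.

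\end{document}
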